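# Glauber Dynamics for Random 2-SAT Mixes in Polynomial Time up to the Satisfiability Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random 2-SAT formula with $n$ variables and about $\alpha n$ clauses is satisfiable with high probability if $\alpha<1$ and unsatisfiable if $\alpha>1$. Glauber dynamics is the standard local Markov chain on its solutions. For $\alpha<1/2$ the formula breaks into pieces of logarithmic size and rapid mixing is immediate. For $\alpha>1/2$ there is a giant component, the degrees are unbounded, and fixing one variable can force a long chain of others.

We show that for every $\alpha<1$ the dynamics mixes in polynomial time from the worst initial state, on every connected component of the solution space. If logically equivalent variables are flipped together, it mixes in polynomial time on the whole solution space. We also show that the mixing time is at least $n^{1+c/\sqrt{1-\alpha}}$ for $\alpha\ge 1/2$, so no single polynomial covers the satisfiable phase.

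The upper bound comes from a criterion that applies to every 2-CNF formula. The dynamics mixes rapidly if two independent samples that are only *locally* in equilibrium are unlikely to disagree along a path of logarithmic length. The criterion uses neither monotonicity nor strong spatial mixing.

## 1 Introduction

A basic question about a random constraint satisfaction problem is how long a local Markov chain takes to explore its solutions. The cavity method predicts that such chains equilibrate quickly until the solutions shatter into clusters [15]. For random $k$-SAT with $k$ large there are now efficient samplers up to the reconstruction threshold [22]. They run from a carefully prepared initial state and do not bound the mixing time.

Random 2-SAT is the case where the static picture is best understood. Its satisfiability threshold is $\alpha=1$ [9, 12], and its Gibbs measure is unique at every density below the threshold [1]. One therefore expects rapid mixing in the whole satisfiable phase. To our knowledge, no polynomial bound on the mixing time was known for any $\alpha>1/2$. The usual routes to such a bound control correlations after an arbitrary set of variables has been fixed. Gibbs uniqueness gives no such control, and the constraints are hard.

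In this paper we prove polynomial mixing for every $\alpha<1$, and we show that the degree of the polynomial must diverge as $\alpha\to1$. The rest of the introduction defines the model and the dynamics, states the results, and discusses related work and the method. The proofs are in Section 2. We make no attempt to optimize the exponent in the upper bound.

### 1.1 The 2-SAT Model

A *2-CNF formula* $\Phi$ on a set $V$ of $n$ variables is a set of clauses $a\vee b$, where $a$ and $b$ are literals of distinct variables. We write $\Omega$ for the set of solutions and $\mu$ for the uniform measure on $\Omega$. The multigraph $G$ on $V$ has one edge for each clause.

The clause $a\vee b$ contributes the arcs $\neg a\to b$ and $\neg b\to a$ to the *implication digraph*. A literal *implies* every literal reachable from it, including itself. In a solution, true literals imply only true literals.

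**Definition 1.1.** Let $\Phi$ be satisfiable. Two variables are *equivalent* if a literal of one and a literal of the other imply each other. We let $Y$ be the union of the equivalence classes of size at least two. For $A\subseteq V$ and $\sigma\in\Omega$, we let $I(A,\sigma)$ be the set of variables having a literal that is implied by a $\sigma$-true literal on $A$.

Note that $I(A,\sigma)$ contains $A$ and depends only on the restriction $\sigma_A$.

### 1.2 Glauber Dynamics

**Definition 1.2.** A step of the *Glauber dynamics* picks $x\in V$ uniformly and, with probability $1/2$, flips $x$ if the result is a solution. A step of the *class dynamics* picks $x\in V$ uniformly and, if $x$ is the first variable of its class in a fixed order, with probability $1/2$ flips the whole class if the result is a solution.

The Glauber step resamples $x$ from $\mu$ given the other variables. It can never flip a variable of $Y$, so it is irreducible only on the connected components of $\Omega$ under single flips. The class dynamics is irreducible on $\Omega$, and the two chains coincide when $Y=\emptyset$. We write $\mathcal H$ for the graph on $\Omega$ that joins two solutions differing in exactly one class.

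The *mixing time* $\tau_{\rm mix}$ is the number of steps after which the chain, from any initial state, is within total variation distance $1/4$ of the uniform measure. Both chains are lazy and symmetric, and each move has probability $1/(2n)$. Let
$$\chi=\min_S \frac{|\partial S|}{|S|}$$
be the edge expansion of the graph of moves. Here $S$ ranges over nonempty sets containing at most half of the states, and $\partial S$ is the set of edges leaving $S$. The standard conductance bounds [16, Theorems 7.4, 12.4 and 13.10] give
$$\frac{n}{2\chi}\le \tau_{\rm mix}\le \frac{24n^3}{\chi^2}.\tag{1}$$

### 1.3 Random Formulas and Paths of Disagreement

The random formula $\Phi(n,\alpha)$ contains each of the $4\binom n2$ possible clauses independently with probability $p=\alpha/(2n)$. It has about $\alpha n$ clauses and $G$ has average degree about $2\alpha$. *With high probability* means with probability tending to $1$ as $n\to\infty$ with $\alpha$ fixed. Logarithms are natural.

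A *path* of length $\ell\ge0$ is a sequence of $\ell+1$ distinct variables, together with a clause joining each consecutive pair. Suppose two solutions disagree at every variable of a path $\gamma$. Then each of them makes exactly one literal true in every clause of $\gamma$. Exactly two assignments to the variables of $\gamma$ have this property, and they are complementary. We call them the *patterns* $\zeta$ and $\bar\zeta$ of $\gamma$.

**Definition 1.3.** For a path $\gamma$ and a set $B\subseteq V$, let
$$q(\gamma,B)=\prod_{\xi\in\{\zeta,\bar\zeta\}}\ \max_{\eta\in\Omega}\ \mu\big(\sigma_\gamma=\xi \,\big|\, \sigma=\eta\text{ off }B\big).$$

Thus $2q(\gamma,B)$ bounds the probability that two independent samples disagree all along $\gamma$, when each is in equilibrium inside $B$ and arbitrary outside.

### 1.4 Our Results

**Theorem 1.4.** *For every $\alpha\in(0,1)$ there is a constant $C=C(\alpha)$ such that, with high probability over $\Phi(n,\alpha)$:*

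1. *the class dynamics on $\Omega$ has mixing time at most $n^C$;*
2. *on every connected component of $\Omega$ under single flips, the Glauber dynamics has mixing time at most $n^C$.*

The range of $\alpha$ is sharp, since there are no solutions when $\alpha>1$. The next theorem shows that the mixing time is never nearly linear, and that $C(\alpha)$ must diverge at the threshold.

**Theorem 1.5.** *For every $\alpha\in(0,1)$ there is $c(\alpha)>0$ such that, with high probability, all the mixing times in Theorem 1.4 are at least $n^{1+c(\alpha)}$. For $\alpha\ge1/2$ one can take $c(\alpha)=c_0/\sqrt{1-\alpha}$ with an absolute constant $c_0>0$.*

We derive Theorem 1.4 from a statement about arbitrary formulas.

**Theorem 1.6.** *Let $\Phi$ be a satisfiable 2-CNF formula, and let $L,M,N$ be positive integers with the following properties.*

- **(A)** *There are at most $N$ paths of length at most $L$.*
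- **(B)** *$|I(\gamma,\sigma)|\le M$ for every such path $\gamma$ and every $\sigma\in\Omega$.*
- **(C)** *Each path $\gamma$ of length $L$ can be assigned a set $B_\gamma$ of at most $M$ variables so that $\sum_\gamma q(\gamma,B_\gamma)\le 1/8$.*

*Then $\chi(\mathcal H)\ge 1/(24N\,16^M)$. In particular, the class dynamics mixes in polynomial time if $M=O(\log n)$ and $N=n^{O(1)}$.*

### 1.5 Related Work and Open Problems

Independent sets are the solutions of a 2-CNF formula. So on worst-case formulas, even of bounded degree, Glauber dynamics can be exponentially slow [10].

For random formulas, the threshold is due to Chvátal and Reed [9] and Goerdt [12], and the scaling window was found in [5]. Pitman [20] proved that the number of components of $\Omega$ under single flips converges in distribution. Montanari and Shah [18] proved correlation decay at positive temperature for $\alpha<0.58\ldots$. Achlioptas et al. [1] proved Gibbs uniqueness for all $\alpha<1$ and computed the limit of $n^{-1}\log|\Omega|$, and a central limit theorem followed in [6]. The uniqueness theorem of [1] is an input to our proof.

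Work on counting and sampling for random $k$-SAT has concentrated on large $k$ [7, 8, 11, 13]. The closest result is that of Wang, Yin, Yu and Zhang [22]. They insert the clauses one at a time and show that, for large $k$, Glauber dynamics tracks equilibrium up to the reconstruction threshold. Theorem 1.4 concerns a fixed formula and every initial state, and it holds at every satisfiable density short of the threshold itself.

Several ingredients of our proof have precedents.

- Paths of disagreement between two independent samples are due to van den Berg [2].
- Encoding a pair of states by a transition and a complementary state is due to Jerrum and Sinclair [14]. He, Li and Yang [13] use a two-copy component swap to bound the spectral gap of a block chain for random $k$-SAT.
- Depth-first orderings were used to bound relaxation times in [3]. Mossel and Sly [19] replaced the maximum degree by a sum of degrees along self-avoiding paths of logarithmic length. Condition (B) plays the corresponding role for hard constraints.
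- The principle that a nearly stationary measure is locally in equilibrium is developed in [17]. Blanca, Gheissari, Park and Zhang [4] use a related idea to compare Potts Glauber and Swendsen–Wang dynamics through clusters of logarithmic size.

Our exponent $C(\alpha)$ is far larger than the lower bound of Theorem 1.5. It remains open whether $\log\tau_{\rm mix}/\log n$ converges, and whether it is of order $(1-\alpha)^{-1/2}$ near the threshold. It would also be interesting to find the mixing time in the critical window.

### 1.6 Proof Technique

The argument has the following steps.

- Suppose $S\subset\Omega$ has very few boundary edges. Then the uniform measures on $S$ and on its complement are almost in equilibrium on every set of $O(\log n)$ variables. By (C), independent samples from the two usually have no path of disagreement of length $L$.
- For such a pair we turn one sample into the other in depth-first order. At every stage, the violated clauses can be repaired among the variables implied by the current search path. Counting shows that $S$ must have many boundary edges after all.
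- To verify (C) we cut a path into segments of a large constant length $K$. An identity for $2\times2$ matrices shows that averaging over the signs of one clause halves the correlation across a segment. Gibbs uniqueness makes this estimate hold for every boundary condition on the trees hanging from the segment.
- There are about $(2\alpha)^K$ segments from a given variable, and each contributes $O(K^2 2^{-K})$. The product tends to zero exactly when $\alpha<1$.
- For the lower bound, the position at which a long implication chain switches from false to true moves in a random potential, as in Sinai's walk [21]. We find a chain whose potential has a high barrier.

## 2 Proofs

### 2.1 Moving Between Solutions

**Lemma 2.1.** *Let $\sigma\in\Omega$, and let $\Lambda$ be a set of literals that is closed under implication and contains no complementary pair. Changing $\sigma$ so that all literals of $\Lambda$ are true gives a solution.*

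**Proof.** If a clause contains the negation of a literal of $\Lambda$, then its other literal is in $\Lambda$. In any other clause, a literal that was true remains true. ∎

**Lemma 2.2.** *Any two solutions $\sigma,\tau$ are joined by a path in $\mathcal H$ that changes only variables on which they disagree.*

**Proof.** Suppose $\sigma\ne\tau$. Restrict the implication digraph to the literals that are true in $\tau$ and false in $\sigma$, and let $Q$ be a strongly connected component of the restriction with no outgoing arc. Literals that imply each other have the same value in each solution. So $Q$ is a strongly connected component of the whole digraph, and its variables form a class.

Every literal implied by $Q$ is true in $\tau$. If it is false in $\sigma$, then so is every literal on a directed path leading to it, and hence it lies in $Q$. By Lemma 2.1, flipping this class in $\sigma$ gives a solution closer to $\tau$. Repeating the step proves the lemma. ∎

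The next lemma passes from the class dynamics to the Glauber dynamics.

**Lemma 2.3.** *The components of $\Omega$ under single flips are the sets $\Omega_\eta=\{\sigma\in\Omega:\sigma_Y=\eta_Y\}$, $\eta\in\Omega$. The edge expansion of $\Omega_\eta$ under single flips is at least $2^{-|I(Y,\eta)|}\chi(\mathcal H)$.*

**Proof.** A single flip cannot change a variable of $Y$, so the first statement follows from Lemma 2.2.

Put $I=I(Y,\eta)$, and let $\pi(\sigma)$ equal $\eta$ on $I$ and $\sigma$ elsewhere. By Lemma 2.1, $\pi$ maps $\Omega$ into $\Omega_\eta$, and it fixes $\Omega_\eta$ pointwise. Let $S\subset\Omega_\eta$ with $|S|\le|\Omega_\eta|/2$. Both $\pi^{-1}(S)$ and its complement have at least $|S|$ elements, so at least $\chi(\mathcal H)|S|$ edges of $\mathcal H$ leave $\pi^{-1}(S)$.

Each of these edges flips a single variable outside $I$, so $\pi$ maps it to an edge of $\Omega_\eta$ leaving $S$. It is determined by its image and by its values on $I$. The bound follows. ∎

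### 2.2 Expansion from Short Paths of Disagreement

**Proof of Theorem 1.6.** Let $0<|S|\le|\Omega|/2$, and suppose for a contradiction that
$$\frac{|\partial S|}{|S|}<\frac1{24N\,16^M}.\tag{2}$$

*Step 1: local equilibrium.* For $B\subseteq V$, a *$B$-fiber* is a maximal set of solutions that agree off $B$. Call a fiber *split* if it meets both $S$ and $\Omega\setminus S$. By Lemma 2.2 a split fiber contains an edge of $\partial S$. So for each $B$ there are at most $|\partial S|$ split $B$-fibers.

Let $S'$ be $S$ or $\Omega\setminus S$. A fiber that meets $S'$ and is not split lies inside $S'$. Hence, for $|B|\le M$ and any $E\subseteq\Omega$,
$$\frac{|E\cap S'|}{|S'|}\le\max_{\eta\in\Omega}\mu(E\mid\sigma=\eta\text{ off }B)+\varepsilon,\qquad \varepsilon=\frac{2^M|\partial S|}{|S|}\le\frac1{24N}.$$

Choose $\sigma\in S$ and $\tau\in\Omega\setminus S$ uniformly and independently. They disagree all along a path $\gamma$ of length $L$ only if one has pattern $\zeta$ and the other has pattern $\bar\zeta$. This has probability at most $2q(\gamma,B_\gamma)+6\varepsilon$.

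Call $(\sigma,\tau)$ *good* if there is no such path. By (A) and (C), the pair is good with probability at least $1/2$. So there are at least $|S||\Omega|/4$ good pairs.

*Step 2: interpolating a good pair.* Fix a good pair, and let $D$ be the set of variables where $\sigma$ and $\tau$ disagree. Run depth-first search on $G[D]$, breaking ties by fixed orders of the variables and clauses. Let $y_1,\dots,y_r$ be the order of discovery and put $A_t=\{y_1,\dots,y_t\}$. Let $\gamma_i$ be the path in the search forest from a root to $y_i$. Its length is less than $L$.

When $y_i$ is discovered, every earlier vertex outside $\gamma_i$ has no undiscovered neighbor. Therefore, for $t\in\{i-1,i\}$,
$$\text{every clause joining }A_t\text{ to }D\setminus A_t\text{ has its }A_t\text{-endpoint on }\gamma_i.\tag{3}$$

Let $\sigma^t$ be the assignment equal to $\tau$ on $A_t$ and to $\sigma$ elsewhere. It need not be a solution. Let $\rho^t$ be obtained from $\sigma$ by making true every literal implied by a $\tau$-true literal on $A_t$. All these literals are true in $\tau$, so $\rho^t\in\Omega$ by Lemma 2.1. Also $\rho^0=\sigma$ and $\rho^r=\tau$.

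Let $i$ be the first index with $\rho^i\notin S$, and put
$$W=I(\gamma_i,\sigma)\cup I(\gamma_i,\tau).$$
By (B), $|W|\le 2M$.

We claim that $\rho^t=\sigma^t$ off $W$ for $t\in\{i-1,i\}$. The two can differ only at a variable $y\in D\setminus A_t$ whose $\tau$-true literal is reached by a directed path from a $\tau$-true literal on $A_t$. Every literal on this path is true in $\tau$. Every one is also false in $\sigma$, because the last one is. So the path stays in $D$. By (3) it leaves $A_t$ from a variable of $\gamma_i$, and thus $y\in I(\gamma_i,\tau)$. This proves the claim.

Since $y_i\in W$, both $\rho^{i-1}\in S$ and $\rho^i\notin S$ agree with $\sigma^i$ off $W$. They therefore lie in one split $W$-fiber. Exchanging the roles of $\sigma$ and $\tau$ in the claim gives a solution $\rho'$ that, off $W$, equals $\sigma$ on $A_i$ and $\tau$ elsewhere.

*Step 3: counting.* Record the following data.

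- The path $\gamma_i$. There are at most $N$ choices.
- The values of $\sigma$ and $\tau$ on $\gamma_i$, which determine $W$, and then their values on the rest of $W$. There are at most $4^{2M}$ choices in all.
- The split $W$-fiber. There are at most $|\partial S|$ choices.
- The solution $\rho'$. There are at most $|\Omega|$ choices.

These data determine the pair. Off $W$, the set $D$ is where the fiber and $\rho'$ differ, and inside $W$ it is read from the recorded values. The set $D$ determines the search, and the last vertex of $\gamma_i$ then determines $A_i$. Exchanging the values of the fiber and $\rho'$ on $A_i\setminus W$ recovers $\sigma$ and $\tau$ off $W$.

It follows that $|S||\Omega|/4\le N\,16^M|\partial S||\Omega|$, which contradicts (2). The statement about mixing follows from (1). ∎

### 2.3 Galton–Watson Formulas

From now on $\alpha\in(0,1)$ is fixed. Let $T$ be the Galton–Watson tree with Poisson$(2\alpha)$ offspring, in which each edge independently carries one of the four possible clauses, chosen uniformly. Let $T_R$ be the formula formed by its vertices of depth at most $R$, where $R\ge1$. A *boundary condition* is the restriction of a solution of $T_R$ to depth $R$.

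We use the following Gibbs uniqueness theorem.

**Theorem 2.4** (Achlioptas et al. [1, Proposition 2.2 of the arXiv version]). *For $\alpha<1$,*
$$\lim_{R\to\infty}\mathbb E\Big[\max_\eta\big|\mu_{T_R}(\text{root true}\mid\eta)-\mu_{T_R}(\text{root true})\big|\Big]=0,$$
*where the maximum is over boundary conditions.*

Let $h$ be the log-odds that the root is true under $\mu_{T_R}$. Let $h^-$ and $h^+$ be the smallest and largest conditional log-odds over all boundary conditions, so that $h^-\le h\le h^+$. Put $\delta=h^+-h^-$, with $\delta=\infty$ if either term is infinite. Negating the root variable shows that $(h,h^-,h^+)$ has the same law as $(-h,-h^+,-h^-)$.

**Lemma 2.5.** *We have $\mathbb E|h|\le 2/(1-\alpha)$ for every $R$, and $\delta\to0$ in probability as $R\to\infty$.*

**Proof.** The literals of $T$ implied by a given literal of the root form a branching process with Poisson$(\alpha)$ offspring. Their number $Z$ has mean $1/(1-\alpha)$, and they contain no complementary pair. By Lemma 2.1, making them true maps the solutions in which the root literal is false to solutions in which it is true. This map is at most $2^Z$-to-one.

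Applying this to both literals of the root gives the first statement. In particular, the root marginal is bounded away from $0$ and $1$ in probability, uniformly in $R$. The second statement now follows from Theorem 2.4. ∎

A *$(K,R)$-segment* is a path $\gamma=(x_0,\dots,x_K)$ with independent uniform clauses, together with independent copies of $T_R$ rooted at $x_1,\dots,x_{K-1}$. Let $B$ be the set of vertices of depth less than $R$ in these trees. Let $F=q(\gamma,B)\in[0,1]$, computed in this formula.

The next estimate is where the threshold enters. The gain of a factor $1/2$ from each random sign also underlies the contraction arguments of [1].

**Proposition 2.6.** *For every $K\ge2$,*
$$\limsup_{R\to\infty}\mathbb E F\le\frac{24K^2}{1-\alpha}\,2^{-K}.$$

**Proof.** Let $h_i$ and $\delta_i$ refer to the tree at $x_i$. Let $F^0$ be the product, over the two patterns $\xi$, of the probability that $\sigma_\gamma=\xi$ given only that $\sigma$ agrees with $\xi$ at $x_0$ and $x_K$.

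A boundary condition on the trees changes the log-odds contributed at $x_i$ by at most $\delta_i$. So it changes the ratio of the weights of two assignments to $\gamma$ by a factor at most $e^{\sum\delta_i}$. Thus $F\le e^{2\sum\delta_i}F^0$, and
$$\mathbb EF\le2\,\mathbb EF^0+\mathbb P\Big(2\sum_i\delta_i>\log2\Big).$$
The last term tends to zero by Lemma 2.5. It suffices to show that $\mathbb EF^0\le12K^22^{-K}/(1-\alpha)$.

*Transfer matrices.* Let $\zeta$ be the pattern in which $x_0$ is true. Label the value of $x_i$ by $+$ if it agrees with $\zeta$ and by $-$ otherwise. The indicator matrix $C_i$ of the $i$-th clause is then
$$C=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{or}\quad C^{\mathsf T}.$$
The signs of the $K$ clauses are in bijection with the pairs $(\zeta,(C_i)_{i\le K})$. Hence, given $\zeta$ and the trees, the $C_i$ are independent and uniform on $\{C,C^{\mathsf T}\}$. We condition on $\zeta$ and the trees.

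Up to a scalar, the tree at $x_i$ contributes $E_i=\operatorname{diag}(e^{g_i},1)$, where $g_i=\pm h_i$. Put
$$A_j=C_jE_jC_{j+1}\cdots E_{K-1}C_K .$$
For a nonnegative matrix with positive diagonal and positive determinant, define
$$\lambda\begin{pmatrix}a&b\\c&d\end{pmatrix}=\log\frac{ad}{bc}\in(0,\infty].$$
The two patterns have weights $e^{\sum g_i}$ and $1$, whose product is $\det A_1$. The diagonal entries of $A_1$ are the total weights with endpoint labels $++$ and $--$. So
$$F^0=1-e^{-\lambda(A_1)}\le\min\{1,\lambda(A_1)\}.$$

*Halving.* The function $\lambda$ is unchanged under multiplication by positive diagonal matrices. If $A$ has positive entries $a,b,c,d$, then
$$\lambda(CA)+\lambda(C^{\mathsf T}A)=\log\frac{(a+c)d}{(b+d)c}+\log\frac{a(b+d)}{b(a+c)}=\lambda(A).$$
Therefore, once $A_{j+1}$ has positive entries, averaging $\lambda(A_j)$ over $C_j$ gives $\lambda(A_{j+1})/2$.

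With probability $2^{1-K}$ all the $C_i$ are equal, and we use $F^0\le1$. Otherwise let $J$ be the largest index with $C_J\ne C_K$. The event $J=j$ depends only on $C_j,\dots,C_K$ and has probability $2^{-(K-j)}$.

On this event all entries of $A_j$ are positive. Each entry is a sum of at most $2^K$ terms, and any two terms have ratio at most $e^{\bar h}$, where $\bar h=\sum_i|h_i|$. Hence $\lambda(A_j)\le2(K+\bar h)$. Averaging over $C_{j-1},\dots,C_1$ gains a factor $2^{-(j-1)}$.

Summing over $j$, the conditional mean of $F^0$ is at most
$$2^{1-K}\big(1+2(K-1)(K+\bar h)\big)\le4K(K+\bar h)\,2^{-K}.$$
By Lemma 2.5, $K+\mathbb E\bar h\le3K/(1-\alpha)$, which gives the required bound. ∎

### 2.4 Paths in the Random Formula

We first collect some first moment estimates.

**Lemma 2.7.** *For every $C_0$ there are constants $C_1$ and $k$ such that with high probability $\Phi(n,\alpha)$ is satisfiable and has the following properties.*

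- *(a) There are at most $n^{C_1}$ paths of length at most $C_0\log n$.*
- *(b) $|I(\gamma,\sigma)|\le C_1\log n$ for every such path $\gamma$ and every $\sigma\in\Omega$.*
- *(c) Every connected set $W$ of at most $C_0\log n$ variables spans at most $|W|-1+k$ clauses.*
- *(d) $|I(Y,\eta)|\le\log n$ for every $\eta\in\Omega$.*

**Proof.** Satisfiability is the theorem of [9, 12]; see also [5]. The expected number of paths of length $\ell$ is at most $n(4np)^\ell\le n2^\ell$, which gives (a).

For (b) and (d) we use unit propagation. Start from an assignment $\xi$ to a fixed set $A$, and process the assigned variables one at a time. To process a variable with true literal $a$, reveal all clauses $\neg a\vee b$ in which the variable of $b$ is unassigned, and make each such $b$ true. Break conflicts arbitrarily. Let $U(\xi)$ be the final set of assigned variables.

If $\xi$ extends to a solution $\sigma$, no conflict occurs and $U(\xi)=I(A,\sigma)$. No clause is examined twice, and no clause inside $A$ is examined at all. The number of variables added in each step is dominated by an independent $\mathrm{Bin}(2n,p)$ variable, which has mean $\alpha$. Hence $\mathbb E|U(\xi)|\le|A|/(1-\alpha)$. For integers $t\ge2|A|/(1-\alpha)$, the Chernoff bound gives
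$$\mathbb P(|U(\xi)|>t)\le\mathbb P\big(\mathrm{Bin}(2nt,p)>t-|A|\big)\le e^{-c't}$$
with $c'=c'(\alpha)>0$. Both bounds remain valid conditionally on the clauses inside $A$.

The expected number of pairs consisting of a path of length at most $C_0\log n$ and an assignment to it is polynomial in $n$. A union bound gives (b) for large $C_1$.

For (d), every $\eta$-true literal on $Y$ lies on a directed cycle of $\eta$-true literals, whose variables are necessarily distinct. So $I(Y,\eta)$ is covered by the sets $U(\xi)$, where $\xi$ makes the literals of a directed cycle on distinct variables true. The expected sum of their sizes is at most
$$\sum_{j\ge2}\frac{(2np)^j}{j}\cdot\frac j{1-\alpha}\le\frac1{(1-\alpha)^2}.$$
Markov's inequality gives (d).

For (c), choose a set of $w$ variables, a spanning tree and $k+1$ further clauses. The expected number of such choices present in the formula is at most
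$$\binom nw w^{w}(4p)^{w-1}(2w^2p)^{k+1}\le n(2e)^w(w^2/n)^{k+1}.$$
For large $k$ the sum over $w\le C_0\log n$ tends to zero. ∎

We now verify condition (C).

**Proposition 2.8.** *There are integers $L,M=O(\log n)$ for which condition (C) of Theorem 1.6 holds with high probability.*

**Proof.** Choose constants as follows.

- Take $K$ so large that $\theta=25K^22^{-K}/(1-\alpha)$ satisfies $\theta\le1$ and $3\theta(2\alpha)^K\le e^{-1}$. This is possible because $\alpha<1$.
- Take $R$ with $\mathbb EF\le\theta$, using Proposition 2.6.
- Take $s$ so that $K-1$ independent copies of $T_R$ have more than $s$ vertices in total with probability at most $\theta/2$.

Put $m=\lceil2\log n\rceil$, $L=mK$ and $M=ms$. Cut each path $\gamma$ of length $L$ into $m$ consecutive segments of length $K$.

*Exploration.* Initially the variables of $\gamma$ are *used*. For $j=1,\dots,m$ in turn, grow trees of depth $R$ from the $K-1$ interior variables of segment $j$ by breadth-first search. To *process* a vertex of depth less than $R$, reveal all clauses joining it to unused variables. These variables become its children and become used. If several clauses join it to the same child, take the first as the tree clause.

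If a step would make the forest of segment $j$ exceed $s$ vertices, do not add those children. Instead *abandon* the segment and put $F_j=1$. If the segment is not abandoned, let $F_j$ be the value of $F$ for the segment together with its trees.

*First moment.* Fix the variables of $\gamma$, choose its clauses uniformly, and condition on their presence. The exploration examines no pair of variables twice and no pair inside $\gamma$. At all times $n-O(\log n)$ variables are unused. So the offspring of a processed vertex, with their clauses, have conditional law within total variation distance $o(1)$ of those in $T$.

At most $s$ vertices are processed in each segment. Given the clauses and explorations of the earlier segments, the mean of $F_j+\theta$ is therefore at most $\theta+\theta/2+o(1)+\theta\le3\theta$. Summing over all possible paths,
$$\mathbb E\sum_\gamma\prod_{j=1}^m(F_j+\theta)\le n(2\alpha)^L(3\theta)^m\le ne^{-m}\le\frac1n.\tag{4}$$

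*Cycles.* The final used set $W$ has at most $L+1+ms$ variables, and the path and tree clauses form a spanning tree of it. By Lemma 2.7(c), with high probability, for every $\gamma$ there are at most $k$ other clauses inside $W$.

Call a segment *clean* if it is not abandoned and none of these extra clauses contains one of its processed vertices. At most $2k$ segments are neither clean nor abandoned. Let $B_\gamma$ be the set of processed vertices of the clean segments, so that $|B_\gamma|\le M$.

Every neighbor of a vertex of $B_\gamma$ lies in $W$. So every clause containing such a vertex is a path or tree clause of its own segment. Given the values off $B_\gamma$, the clean segments are therefore independent, and each has the same conditional law as in its own segment formula. The patterns of $\gamma$ restrict to the patterns of each segment. It follows that
$$q(\gamma,B_\gamma)\le\prod_{j\text{ clean}}F_j\le\theta^{-2k}\prod_{j=1}^m(F_j+\theta).$$
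The last inequality holds because $F_j+\theta\ge1$ for abandoned segments and $F_j+\theta\ge\theta$ for all segments.

By (4) and Markov's inequality, $\sum_\gamma q(\gamma,B_\gamma)\le1/8$ with high probability. ∎

### 2.5 Proof of the Main Result

**Proof of Theorem 1.4.** Take $L$ from Proposition 2.8, and apply Lemma 2.7 with $C_0\log n\ge L$. With high probability, conditions (A), (B) and (C) hold with $N=n^{O(1)}$ and, after increasing $M$ if necessary, with $M=O(\log n)$. Theorem 1.6 gives $\chi(\mathcal H)\ge n^{-O(1)}$.

By Lemmas 2.3 and 2.7(d), every component under single flips has edge expansion at least $\chi(\mathcal H)/n$. Both parts now follow from (1). ∎

### 2.6 Traps Along Implication Chains

Put $\ell=\lceil1/(1-\alpha)\rceil$ and $b=\alpha e^{-4\alpha}/100$.

**Lemma 2.9.** *There is an $R$ such that, for $\ell$ independent copies of $T_R$, with probability at least $b$ all the $\delta_i$ are finite and $\sum_ih_i^-\ge b\sqrt\ell$.*

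**Proof.** Let $R\ge2$. With probability $u=2\alpha e^{-4\alpha}$ the root has exactly one child and that child has no children. In that case $|h|=\log2$. By the Paley–Zygmund inequality, at least $u\ell/2$ of the copies are of this kind with probability at least $u/8$.

Given the values $|h_i|$, the signs of the $h_i$ are independent and fair. Applying Paley–Zygmund to $(\sum h_i)^2$ shows that $\sum h_i\ge\frac12(\sum h_i^2)^{1/2}$ with conditional probability at least $3/32$. Since $b=u/200$, we obtain
$$\mathbb P\Big(\sum_i h_i\ge2b\sqrt\ell\Big)\ge2b .$$
By Lemma 2.5 we can choose $R$ with $\mathbb P(\sum\delta_i>b\sqrt\ell)\le b$. The lemma follows because $h_i^-\ge h_i-\delta_i$. ∎

Fix this $R$, and set
$$m=\Big\lfloor\frac{\log n}{40\log(1/(\alpha^\ell b))}\Big\rfloor,\qquad r=m\ell .$$
A *trap* is a directed path $a_1\to\dots\to a_{2r}$ of literals, together with disjoint trees of depth at most $R$ rooted at their variables, satisfying two conditions.

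- Every clause containing a vertex of depth less than $R$ belongs to the path or to one of the trees.
- With log-odds taken for the event that $a_i$ is true, all the $\delta_i$ are finite and
$$\sum_{i\le r}h_i^-\ge mb\sqrt\ell,\qquad\sum_{i>r}h_i^+\le-mb\sqrt\ell .$$

**Lemma 2.10.** *With high probability $\Phi(n,\alpha)$ contains a trap with no variable in $Y$.*

**Proof.** In the infinite tree $T$, let $X$ be the number of traps starting at the positive literal of the root, and let $Z$ be the number of literals it implies. Then $X\le Z$, and $\mathbb EZ^2<\infty$ because the branching process of implications is subcritical.

The expected number of directed paths with $2r$ literals from the root literal is $\alpha^{2r-1}$. By the Mecke formula for Poisson offspring, under this size-biasing the trees hanging from the path are independent copies of $T_R$. Split the path into $2m$ blocks of $\ell$ literals. Apply Lemma 2.9 to the first $m$ blocks and its mirror image to the others. This gives
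$$\mathbb EX\ge(\alpha^\ell b)^{2m}\ge n^{-1/20},\qquad\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EZ^2}=\Omega(n^{-1/10}).$$

The value of $X$ is determined by the part of $T$ within distance $R$ of the implied literals, and this part has finite expected size. Take $\lceil n^{1/5}\rceil$ independent copies of it. With high probability they have at most $n^{1/4}$ vertices in total, and at least $n^{1/20}$ of them contain a trap.

Perform the same exploration in $\Phi(n,\alpha)$ from $\lceil n^{1/5}\rceil$ fixed variables. While at most $n^{1/4}$ variables have been found, the Poisson approximation has total error $O(n^{-1/2})$. The probability of an extra clause between found variables is also $O(n^{-1/2})$. So the two explorations can be coupled to agree with high probability, and the formula contains $n^{1/20}$ disjoint traps.

By Lemma 2.7(d), $|Y|\le\log n$, so one of these traps avoids $Y$. ∎

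**Proof of Theorem 1.5.** Fix a trap that avoids $Y$. Let $\Omega'$ be $\Omega$ or one of its components under single flips. In any solution, the false literals of the chain form an initial segment. Let $J\in\{0,\dots,2r\}$ be their number, and let $w_j$ be the number of solutions in $\Omega'$ with $J=j$.

Let $B_i$ be the set of vertices of depth less than $R$ in the $i$-th tree. The solutions with $J\in\{i-1,i\}$ are those in which $a_{i-1}$ is false and $a_{i+1}$ is true, omitting the condition that does not apply when $i=1$ or $i=2r$. Since $B_i\cap Y=\emptyset$, the solutions of this kind in $\Omega'$ form a union of $B_i$-fibers.

In each of these fibers the path clauses at $a_i$ are already satisfied. So the odds that $a_i$ is true lie between $e^{h_i^-}$ and $e^{h_i^+}$, and
$$e^{h_i^-}w_i\le w_{i-1}\le e^{h_i^+}w_i .$$
It follows that all the $w_j$ are positive, and that $\min(w_0,w_{2r})\ge e^{mb\sqrt\ell}\,w_r$.

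Let $S$ be the smaller of $\{J<r\}$ and $\{J>r\}$ in $\Omega'$. Each variable of the chain is a class by itself, so a move changes $J$ by at most one. A solution with $J=r$ has at most one neighbor in $S$. Hence $|\partial S|\le w_r$ and $\chi\le e^{-mb\sqrt\ell}$. By (1), for large $n$,
$$\tau_{\rm mix}\ge\frac n2\,e^{mb\sqrt\ell}\ge n^{1+c(\alpha)},\qquad c(\alpha)=\frac{b\sqrt\ell}{50\log(1/(\alpha^\ell b))}.$$

For $\alpha\ge1/2$ we have $b\ge e^{-4}/100$ and $\alpha^\ell\ge\alpha^{2/(1-\alpha)}\ge1/16$. So $c(\alpha)\ge c_0/\sqrt{1-\alpha}$ for an absolute constant $c_0>0$. ∎
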